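\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{xspace}
\newcommand{\schr}{Schr\"odinger\xspace}
\newcommand{\hH}{\hat H}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{All smooth traps whose quantum dynamics reduces to finitely many free flights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The map from free to harmonically trapped wave functions is extended to maps
that combine finitely many free wave functions, each with its own preparation,
coordinate transformation and prefactor. We determine all smooth static
potentials that can be reached in this way, in every dimension, without
assuming analyticity, symmetry or a growth condition. They are the sums, over
orthogonal axes, of quadratic potentials and of the anharmonic traps built from
Wronskians of Hermite polynomials. For these we give the map, its inverse, and
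the smallest number of free wave functions needed when each is prepared by a
mask. The harmonic trap needs one and the simplest anharmonic trap needs three.
No finite number suffices for an anharmonic central potential in two or more
dimensions, or for three or more particles with a smooth anharmonic pair force.
\end{abstract}

\maketitle

\section{Introduction}

Free and harmonically trapped quantum motion are related by a change of
variables~\cite{Niederer,Takagi,Steuernagel}. We set $\hbar$ and the mass to
one. If $\phi(x,t)$ solves the free \schr equation, then
\begin{equation}
\psi(\xi,\tau)=\frac{e^{-\frac i2\omega\xi^2\tan\omega\tau}}{\sqrt{\cos\omega\tau}}\;
\phi\Big(\frac{\xi}{\cos\omega\tau},\frac{\tan\omega\tau}{\omega}\Big)
\label{lens}
\end{equation}
solves the equation with potential $\omega^2\xi^2/2$ and has the same initial
value. Steuernagel~\cite{Steuernagel} used this to describe sudden capture,
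release and changes of the spring constant without eigenfunction sums. Similar
maps exist for linear, inverted and time-dependent quadratic
potentials~\cite{Aldaya,Alcala,Gungor}. A single point transformation does not
lead beyond quadratic potentials, although other transformations
do~\cite{Bluman}. Here we ask which potentials can be reached if any finite
number of free wave functions may be combined.

The closest earlier results are of two kinds. In one dimension,
Pupasov-Maksimov~\cite{Pupasov} showed that the propagators of the rational
extensions of the oscillator are rational multiples of the harmonic one, and
Kuznetsov and Yuan~\cite{Kuznetsov} extended his formula. The existence of our
map for these traps is in essence a restatement of that fact. In the converse
direction, Iliev~\cite{Iliev} characterized the potentials on the line whose
heat kernel expansion terminates. Chalykh, Feigin and Veselov~\cite{CFV} showed
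that Huygens' principle, together with the assumption of rational Hadamard
coefficients, forces the poles of a potential to form a so-called locus
configuration of hyperplanes; for the oscillator see also~\cite{ChOb}. No
classification of these configurations in general dimension is
known~\cite{CFV,BerestChalykh}.

Our contribution is the complete converse, together with the exact cost of the
map. We derive rationality of the potential from the existence of a map. We
then show that a locus configuration whose potential is real and nonsingular
consists of mutually parallel or orthogonal hyperplanes. This gives an explicit
list of potentials in every dimension. Finally we find the least number of
masked free wave functions for each potential on the list.

\section{Maps}

Let $V$ be a smooth real function on $\RR^d$, and let $\hH$ be a self-adjoint
extension of $-\frac12\Delta+V$ from $C_c^\infty(\RR^d)$. A particle captured
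in the state $\psi_0$ evolves as $\psi=e^{-i\tau\hH}\psi_0$. We say that $V$
admits a \emph{map with $r$ channels} if, for all $\psi_0\in C_c^\infty$ and all
$\tau$ in some interval $(0,\tau_0)$,
\begin{align}
\psi(\xi,\tau)&=\sum_{j=1}^r a_j(\xi,\tau)\,
\phi_j\big(x_j(\xi,\tau),t_j(\xi,\tau)\big), \label{map}\\
\phi_j(\cdot,t)&=e^{\frac i2\nabla\cdot t\nabla}\,G_j\psi_0 . \label{free}
\end{align}
The ingredients do not depend on $\psi_0$ and are as follows.

Each preparation $G_j$ is a fixed linear differential operator with smooth
complex coefficients. If it is multiplication by a function we call it a
\emph{mask}. Derivatives commute with free evolution, so formulas containing
derivatives of free wave functions are included.

The free time $t$ is a real symmetric matrix. Multiples of the identity give
ordinary free flight. Diagonal matrices give each axis its own clock, as when
eq.~(\ref{lens}) is applied to an anisotropic oscillator.

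The complex prefactors $a_j$ and the real coordinates $x_j,t_j$ are smooth on
$\RR^d\times[0,\tau_0)$. As in eq.~(\ref{lens}), the coordinates match at the
moment of capture:
\begin{equation}
x_j=\xi+O(\tau),\qquad t_j=\tau\mathbf 1+O(\tau^2). \label{match}
\end{equation}
They are otherwise arbitrary.

We need three published facts about one dimension.

(F1) All solutions of $\hH u=Eu$, for all $E$, are meromorphic at a pole $c$ of
$V$ if and only if, with $z=\xi-c$ and some integer $m\ge1$,
\begin{gather}
V=\frac{\kappa}{z^2}+\sum_{l\ge0}V_l\,z^l,\qquad \kappa=\frac{m(m+1)}2,
\label{laurent}\\
V_1=V_3=\dots=V_{2m-1}=0 . \label{locus}
\end{gather}
This property is called trivial monodromy~\cite{DG}.

(F2) The sum of $\xi^2/2$ and a complex rational function vanishing at infinity
has trivial monodromy at all poles if and only if it equals
\begin{equation}
\tfrac12\xi^2-(\ln W)'',\qquad W=\mathrm{Wr}(H_{k_1},\dots,H_{k_l}),
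\label{trap}
\end{equation}
where $W$ is a Wronskian of Hermite polynomials with
$0<k_1<\dots<k_l$~\cite{Oblomkov}.

(F3) $W$ has no real zero if and only if the indices form disjoint pairs of
consecutive integers. In that case $W$ is even~\cite{KreinAdler,GGM}.

We call the nonsingular potentials~(\ref{trap}) \emph{Hermite traps}, and use
the same name for their translates and rescalings
$\omega V(\sqrt\omega\,\xi)+\mathrm{const}$. The poles $c$ of such a trap, with
their integers $m_c$, define
\begin{equation}
w(\xi)=\prod_c(\xi-c)^{m_c},\qquad N=\deg w .
\end{equation}
For the form~(\ref{trap}) the polynomial $w$ is even and positive on $\RR$. In
particular $N$ is even.

\medskip\noindent\textbf{Theorem.}
\emph{A smooth real potential on $\RR^d$ admits a map with finitely many
channels if and only if, in suitable Cartesian coordinates,}
\begin{equation}
V(\xi)=V^{(1)}(\xi_1)+\dots+V^{(d)}(\xi_d), \label{list}
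\end{equation}
\emph{where each $V^{(i)}$ is a polynomial of degree at most two (then put
$N_i=0$) or a Hermite trap with $\deg w=N_i$. Masks then suffice, and the
smallest number of channels in a map with masks is}
\begin{equation}
r_{\min}=\prod_{i=1}^d\,(N_i+1). \label{rmin}
\end{equation}

We construct the maps first. Necessity and minimality are proved in
Sec.~\ref{converse}.

\subsection{From free flight to a Hermite trap}\label{direct}

Let $d=1$ and suppose that eqs.~(\ref{laurent}) and~(\ref{locus}) hold at every
pole. We use the invariant-space method of Berest and Chalykh, as presented in
Sec.~3 of~\cite{CFV}. Let $\cQ$ consist of the functions $f$ for which $wf$ is
entire and whose expansion $f=\sum_{k\ge0}f_kz^{k-m}$ at each pole has
$f_1=f_3=\dots=f_{2m-1}=0$. It contains $w$ times any entire function. The
coefficient of $z^{k-m}$ in $\hH f$ is
\begin{equation}
\beta_{k+2}f_{k+2}+\sum_{l\ge0}V_lf_{k-l},\quad
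\beta_k=\tfrac12k(2m+1-k). \label{beta}
\end{equation}
Since $\beta_0=\beta_{2m+1}=0$, this vanishes for $k=-2$ and for all odd
$k\le2m-1$. Hence $\hH\cQ\subset\cQ$.

Now take a Hermite trap in the form~(\ref{trap}). Let $\hH_0$ be the harmonic
Hamiltonian with $\omega=1$, and let $h_n=H_ne^{-\xi^2/2}$. Consider the
functions $e^{-\xi^2/2}p/w$ in $\cQ$ for which $p$ is a polynomial of degree at
most $n+2N$ with the parity of $n$. They form a finite-dimensional
$\hH$-invariant space of Schwartz functions, which is therefore spanned by
eigenfunctions. This space contains $wh_n$.

The behaviour at infinity shows that an eigenfunction of this form has energy
$\deg p-N+\frac12$. Its overlap with $wh_n$ is $\int e^{-\xi^2}\bar pH_n\,d\xi$,
which vanishes if $\deg p<n$. Thus $wh_n$ contains only the energies
$n+\frac12+k$ with
\begin{equation}
k\in J=\{-N,-N+2,\dots,N\}.
\end{equation}

For a differential operator $A$ put $\cL A=\hH A-A\hH_0$. Regarding $w$ as a
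multiplication operator, define
\begin{equation}
D(\tau)=\sum_{k\in J}e^{-ik\tau}
\Big(\prod_{l\in J,\;l\ne k}\frac{\cL-l}{k-l}\Big)w . \label{D}
\end{equation}
Each $\cL$ raises the order by at most one. So $D(\tau)$ has order at most $N$,
and its coefficients are rational in $\xi$ without real poles. We have
$(\cL^jw)h_n=(\hH-n-\frac12)^jwh_n$, and eq.~(\ref{D}) interpolates
$e^{-ik\tau}$ on $J$. Therefore
\begin{equation}
e^{-i\tau\hH}\,w=D(\tau)\,e^{-i\tau\hH_0} \label{inter}
\end{equation}
holds on every $h_n$ and for all $\tau$. By continuity it holds on all Schwartz
functions.

Let $K_{\rm h}(\xi,y,\tau)$ be the harmonic propagator. Each $\xi$-derivative
of it brings down a factor linear in $y$, so we can define $A_j$ by
\begin{equation}
K_{\rm h}^{-1}D(\tau)K_{\rm h}=\sum_{j=0}^NA_j(\xi,\tau)\,y^j . \label{A}
\end{equation}
Applying eq.~(\ref{inter}) to $\psi_0/w$ and using eq.~(\ref{lens}) gives, for
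$0<\tau<\pi/2$,
\begin{equation}
\psi=\frac{e^{-\frac i2\xi^2\tan\tau}}{\sqrt{\cos\tau}}
\sum_{j=0}^NA_j\,\phi_j\Big(\frac{\xi}{\cos\tau},\tan\tau\Big),
\label{explicit}
\end{equation}
where $\phi_j(y,0)=y^j\psi_0(y)/w(y)$. By construction $A_j$ has at worst a
pole at $\tau=0$, and the norm argument of Sec.~\ref{short} excludes such a
pole. So eq.~(\ref{explicit}) is a map with $N+1$ masks.

Quadratic potentials are covered by eq.~(\ref{lens}) with real or imaginary
$\omega$. For $V=F\xi$ one has
$\psi=e^{-iF\tau\xi-iF^2\tau^3/6}\phi(\xi+F\tau^2/2,\tau)$. Multiplying the
propagators of the $d$ axes gives a map with $\prod_i(N_i+1)$ masks for every
potential~(\ref{list}).

\subsection{Inverse map}

By eq.~(\ref{inter}), $e^{-i\tau\hH}$ preserves the Schwartz space. Taking the
adjoint of that equation gives
\begin{equation}
e^{-i\tau\hH_0}\psi_0=D(\tau)^\dagger\,e^{-i\tau\hH}(\psi_0/w). \label{inverse}
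\end{equation}
Solving eq.~(\ref{lens}) for $\phi$ then expresses free motion through motion
in the Hermite trap.

\subsection{Concatenated maps}

For two Hermite traps with $\omega=1$, eqs.~(\ref{inter}) and~(\ref{inverse})
combine to
\begin{equation}
e^{-i\tau\hH_2}\psi_0=D_2(\tau)D_1(\tau)^\dagger\,
e^{-i\tau\hH_1}\frac{\psi_0}{w_1w_2}.
\end{equation}
This describes a sudden change of the shape of the trap. If the frequencies
differ, the harmonic trap-to-trap map of~\cite{Steuernagel} is inserted between
the two steps.

\section{No other potentials admit a map}\label{converse}

Assume now that $V$ admits a map~(\ref{map}).

\subsection{Short-time expansion}\label{short}

For bounded $\xi$ and small $\tau>0$ the matrices $t_j$ are positive definite,
so eq.~(\ref{map}) provides a smooth propagator $K(\xi,y,\tau)$. Write
$K=K_{\rm f}R$ with $K_{\rm f}=(2\pi i\tau)^{-d/2}e^{i(\xi-y)^2/2\tau}$. By
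eq.~(\ref{match}), the difference
$(x_j-y)\cdot t_j^{-1}(x_j-y)-(\xi-y)^2/\tau$ is smooth up to $\tau=0$.
Integrating the $G_j$ by parts, we obtain a finite sum
\begin{equation}
R=\tau^{-L}\sum_\alpha b_\alpha(\xi,\tau)\,g_\alpha(y)\,
e^{iq_\alpha(\xi,y,\tau)} . \label{R}
\end{equation}
All functions in the sum are smooth up to $\tau=0$. Each $q_\alpha$ is a real
polynomial in $y$ of degree at most two without constant term. For a map with
masks, $L=0$ and there are $r$ terms.

Taylor expansion gives $R\sim\sum_{n\ge-L}\tau^nu_n(\xi,y)$ with
\begin{equation}
u_n=\sum_\alpha p_{\alpha n}(\xi,y)\,g_\alpha(y)\,e^{iq_\alpha(\xi,y,0)},
\label{un}
\end{equation}
where $p_{\alpha n}$ is a polynomial in $y$ of degree at most $2(n+L)$.

The function $\psi$ solves the \schr equation, and also
$i\partial_\tau\psi=e^{-i\tau\hH}\hH\psi_0$. Hence
$i\partial_\tau K=\hH_\xi K=\hH_yK$, which yields Hadamard's recursions
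\begin{align}
[n+(\xi-y)\cdot\nabla_\xi]\,u_n&=-i\hH_\xi u_{n-1}, \label{recx}\\
[n+(y-\xi)\cdot\nabla_y]\,u_n&=-i\hH_yu_{n-1}. \label{recy}
\end{align}

Let $u_{n_0}$ be the first coefficient that is not identically zero. Take
$\psi_0=\chi(y)e^{iv\cdot y/\tau}$ with $\chi\in C_c^\infty$ and $v\in\RR^d$.
Up to a phase, $\psi(\xi,\tau)$ is the value of
$e^{i\tau\Delta/2}[R(\xi,\cdot,\tau)\chi]$ at $\xi-v$. So, locally uniformly in
$\xi$,
\begin{equation}
|\psi|=\tau^{n_0}\big(|u_{n_0}(\xi,\xi-v)\chi(\xi-v)|+O(\tau)\big).
\end{equation}
Conservation of the norm forces $n_0\ge0$. This argument uses only that
$\tau^LR$ is smooth for some $L$, so it also applies to
eq.~(\ref{explicit}). For $v=0$ the initial condition gives $u_0(\xi,\xi)=1$.
By eq.~(\ref{recx}), $u_0$ is constant on rays from $y$, so $u_0=1$.

\subsection{The potential is rational}

We say that $F(\xi,y)$ has \emph{finite rank} if it is a finite sum of products
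$b(\xi)g(y)$ of smooth functions. Its rank is the least number of terms.

\medskip\noindent\textbf{Lemma.}
\emph{Let $q_\alpha(\xi,y)$ be finitely many real polynomials in $y$ without
constant term, with coefficients smooth in $\xi$ on an open set. This set
contains a ball $B$ with the following property. Put $\alpha$ and $\alpha'$ in
one class if $q_\alpha-q_{\alpha'}$ does not depend on $\xi\in B$. If
$\sum_\alpha F_\alpha e^{iq_\alpha}=0$ on $B\times\RR^d$, with $F_\alpha$ of
finite rank, then the sum over each class vanishes.}

\smallskip\noindent\emph{Proof.}
Choose a ball on which each coefficient of each polynomial
$\nabla_\xi(q_\alpha-q_{\alpha'})$ is identically zero or nowhere zero. For
indices in different classes this polynomial has positive degree in $y$. Choose
$e\in\RR^d$ at which the top-degree parts of all these polynomials are nonzero
when $\xi$ is the centre of the ball. Shrink the ball to $B$ so that this stays
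true throughout.

Merge each class into one term by absorbing the $\xi$-independent phases into
$F_\alpha$. Write $F_\alpha=\sum_kb_{\alpha k}(\xi)g_{\alpha k}(y)$, with the
$b_{\alpha k}$ linearly independent on $B$ for each $\alpha$. Choose a weight
$0\le\rho\in C_c^\infty(B)$ such that they remain independent in
$L^2(\rho\,d\xi)$.

The Gram determinant $\Gamma(y)$ of all the functions
$b_{\alpha k}e^{iq_\alpha(\cdot,y)}$ in this space is real analytic in $y$. For
$y=se$ and $s\to\infty$, one integration by parts shows that the entries with
$\alpha\ne\alpha'$ tend to zero. The diagonal blocks are constant and positive
definite. Hence $\Gamma\not\equiv0$, so $\Gamma\ne0$ on a dense set. There all
$g_{\alpha k}$ vanish, and by continuity they vanish everywhere.
\hfill$\square$
\medskip

Apply the lemma to the phases in eq.~(\ref{un}), together with the phase zero.
Choose a representative $q_a$ of each class, with $q_0=0$, and absorb the
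$\xi$-independent differences into the $g_\alpha$. From the functions $1$ and
$g_\alpha$ select a basis $\gamma_0=1,\gamma_1,\dots$ of their span over the
field of rational functions of $y$. Let $M(y)$ be a common denominator of the
coordinates of the finitely many $g_\alpha$ in this basis. For $\xi\in B$ we
then have
\begin{equation}
M(y)\,u_n=\sum_{a,k}\gamma_k(y)\,e^{iq_a}P_n^{ak}(\xi,y),
\end{equation}
where the $P_n^{ak}$ are polynomials in $y$ of degree at most
$2n+\mathrm{const}$, with coefficients smooth in $\xi$.

By the lemma and the independence of the $\gamma_k$, decompositions of this
form are unique. The operators in eq.~(\ref{recx}) preserve the form of each
summand. So each sequence $f_n=e^{iq_a}P_n^{ak}$ obeys eq.~(\ref{recx})
separately.

Let $(a,k)\ne(0,0)$. Then $f_0=0$, because $u_0=1$. If $f_{n-1}=0$ with
$n\ge1$, and $\xi,y\in B$, eq.~(\ref{recx}) says that $s^nf_n(y+s(\xi-y),y)$ is
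constant for $0\le s\le1$. It vanishes at $s=0$. Hence $f_n=0$ for $y\in B$,
and then for all $y$ because $P_n^{ak}$ is a polynomial. Only one summand
survives:
\begin{equation}
u_n=\frac{P_n(\xi,y)}{M(y)},\quad \deg_yP_n\le2n+\mathrm{const},\quad \xi\in B.
\label{rational}
\end{equation}
The denominator does not depend on $n$. Equation~(\ref{recy}) with $n=1$ shows
that
\begin{equation}
V(y)=i\,[1+(y-\xi)\cdot\nabla_y]\,u_1 \label{Vu}
\end{equation}
is a rational function on all of $\RR^d$.

\subsection{The complex poles}

We now let $y$ be complex. This subsection adapts the residue argument of
Berest and Veselov~\cite{BV} and the Frobenius analysis of~\cite{DG,CFV} to the
series~(\ref{rational}), which need not terminate.

Let $z(y)$ be an irreducible polynomial such that $V$ has a pole of order
$p\ge1$ along $Z=\{z=0\}$. Fix $\xi\in B$ such that $(y-\xi)\cdot\nabla z$ does
not vanish identically on $Z$. The operator on the left of eq.~(\ref{recy})
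then raises the order of any pole along $Z$ by exactly one. By eq.~(\ref{Vu}),
$u_1$ has a pole there and $p\ge2$.

By eq.~(\ref{rational}) the pole orders of the $u_n$ have a maximum $m\ge1$. If
$u_n$ attains it, eq.~(\ref{recy}) shows that $\hH_yu_n$ has order at most
$m+1$. The leading poles of $Vu_n$ and $\frac12\Delta u_n$ must therefore
cancel. Hence $p=2$, and $f=z^2V$ satisfies
\begin{equation}
f=\tfrac12m(m+1)\,\nabla z\cdot\nabla z\not\equiv0\quad\mbox{on }Z. \label{f}
\end{equation}

Let $y_0$ be a generic point of $Z$ and $\xi'$ a generic point of $B$. By
eq.~(\ref{Vu}), the restriction of $V$ to the complex line through $\xi'$ and
$y_0$ is the derivative of a rational function. So its residue at $y_0$
vanishes. With $v=\xi'-y_0$ this reads
\begin{equation}
(v\cdot\nabla f)(v\cdot\nabla z)=f\,(v\cdot\nabla)^2z\quad\mbox{at }y_0.
\label{residue}
\end{equation}
Being polynomial in $v$, this identity holds for all $v\in\mathbb C^d$. For
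tangent $v$ it shows that the second fundamental form of $Z$ vanishes, so $Z$
is a hyperplane. By eq.~(\ref{f}) we may take $z=\nu\cdot y-c$ with
$\nu\cdot\nu=1$. Then eq.~(\ref{residue}) gives $\nabla f=0$ on $Z$, so
$V-\kappa/z^2$ is regular along $Z$, where $\kappa=m(m+1)/2$. Consequently
\begin{equation}
V(y)=Q(y)+\sum_Z\frac{\kappa_Z}{(\nu_Z\cdot y-c_Z)^2} \label{poles}
\end{equation}
with a polynomial $Q$.

Let the degree of a rational function be that of its numerator minus that of
its denominator. If $\deg Q\ge1$, eq.~(\ref{recy}) gives
$\deg u_n\ge\deg u_{n-1}+\deg Q$. Comparison with eq.~(\ref{rational}) shows
that $\deg Q\le2$.

Next we derive the conditions~(\ref{locus}). Use complex orthonormal
coordinates $(z,y')$ and expand $V$ as in eq.~(\ref{laurent}), with
coefficients $V_l(y')$. Our choice of $\xi$ means $z(\xi)\ne0$. Expand the
formal solution
\begin{equation}
K_{\rm f}\sum_n\tau^nu_n=\sum_{k\ge0}z^{k-m}\,\Phi_k(y',\tau).
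\end{equation}
Each $\Phi_k$ is $K_{\rm f}|_{z=0}$ times a formal series in $\tau$ with
finitely many negative powers and coefficients rational in $y'$. Also
$\Phi_0\ne0$. With $\mathcal D=i\partial_\tau+\frac12\Delta_{y'}$ and $\beta_k$
from eq.~(\ref{beta}), the \schr equation in $y$ becomes
\begin{equation}
\beta_k\Phi_k=\mathcal D\Phi_{k-2}-\sum_{l\ge0}V_l\,\Phi_{k-2-l}. \label{frob}
\end{equation}
On the lowest power of $\tau$, the operator $\mathcal D$ acts as multiplication
by $\epsilon=z(\xi)^2/2\tau^2$. Write $\simeq$ for equality of the terms of
lowest order in $\tau$.

Suppose that $V_{2s-1}$ is the first nonzero odd coefficient and that $s\le m$.
Then $\Phi_1=\Phi_3=\dots=\Phi_{2s-1}=0$. Since $\beta_k>0$ for $1\le k\le2m$,
induction in eq.~(\ref{frob}) gives
\begin{align}
\Phi_{2j}&\simeq\lambda_j\,\epsilon^j\Phi_0 &&(0\le j\le m),\nonumber\\
\Phi_{2j+1}&\simeq-\mu_j\,\epsilon^{j-s}V_{2s-1}\Phi_0 &&(s\le j<m).
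\end{align}
Here $\lambda_0=1$, $\lambda_j=\lambda_{j-1}/\beta_{2j}>0$, $\mu_{s-1}=0$ and
$\mu_j=(\mu_{j-1}+\lambda_{j-s})/\beta_{2j+1}>0$. For $k=2m+1$ the left side of
eq.~(\ref{frob}) is zero. The right side has the nonzero leading term
$-(\mu_{m-1}+\lambda_{m-s})\epsilon^{m-s}V_{2s-1}\Phi_0$. This contradiction
proves eq.~(\ref{locus}) on every $Z$.

\subsection{The variables separate}\label{separate}

No $Z$ contains a real point $y_0$. Otherwise the terms of eq.~(\ref{poles})
that are singular at $y_0$ would add up to a nonzero function homogeneous of
degree $-2$ in $y-y_0$, and $V$ would be unbounded near $y_0$.

If $\nu\cdot y=c$ has no real solution, then $\mathrm{Re}\,\nu$ and
$\mathrm{Im}\,\nu$ are linearly dependent. Together with $\nu\cdot\nu=1$ this
shows that $\nu$ is real, and then $\mathrm{Im}\,c\ne0$. Since $V$ is real, the
hyperplanes come in conjugate pairs $(\nu,c)$, $(\nu,\bar c)$, and $Q$ is real.

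We claim that any two normals are parallel or orthogonal. Suppose two are
oblique, and let $\Pi$ be the real plane they span. To each $Z$ with
$\nu_Z\in\Pi$ assign the real line
\begin{equation}
\ell_Z=\{\eta\in\Pi:\ \nu_Z\cdot\eta=\mathrm{Im}\,c_Z\}.
\end{equation}
These finitely many lines avoid the origin, and their set is symmetric under
$\eta\to-\eta$.

Take one of the lines, $\ell_Z$, and draw it vertically. Let $\ell_{Z'}$ cross
it obliquely. All polar hyperplanes $Z''$ containing $Z\cap Z'$ have normals in
$\Pi$, and their lines pass through the crossing point. Let $\theta''$ be the
angle from $\nu_Z$ to $\nu_{Z''}$. The coefficient $V_1$ vanishes on $Z$, and so
does its third-order pole along $Z\cap Z'$. This gives the balance condition
familiar from~\cite{CFV,Muller},
\begin{equation}
\sum_{Z''\supset Z\cap Z',\;Z''\ne Z}\kappa_{Z''}\,
\frac{\cos\theta''}{\sin^3\theta''}=0 .
\end{equation}
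The weights are positive, the term of $Z'$ is nonzero, and $\ell_{Z''}$ has
slope $-\cot\theta''$. Hence \emph{lines of both positive and negative slope
pass through every oblique crossing on $\ell_Z$.}

Now choose a line $\ell$ nearest to the origin, and coordinates in which $\ell$
is $\eta_1=\delta>0$. Some line is oblique to $\ell$, since otherwise there
would be no oblique pair. Among the oblique crossings $(\delta,h)$ on $\ell$
choose one with least $|h|$, and orient the second axis so that $h\ge0$. By the
symmetry, every oblique crossing $(-\delta,h')$ on $-\ell$ has $|h'|\ge h$.

A line of positive finite slope passes through $(\delta,h)$. It crosses $-\ell$
obliquely at a height $h'<h$, so $h'\le-h$. It therefore meets the axis
$\eta_2=0$ at a point with $0\le\eta_1\le\delta$. As it is not vertical, its
distance from the origin is less than $\delta$. This contradicts the choice of
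$\ell$ and proves the claim.

The condition $V_1=0$ now shows that $\nu_Z\cdot\nabla Q$ is constant on $Z$.
So each normal is an eigenvector of the Hessian of $Q$. Complete the normal
directions to an orthonormal eigenbasis. In these coordinates $V$ is a sum of
one-dimensional potentials, each obeying eqs.~(\ref{laurent})
and~(\ref{locus}) at all its poles.

\subsection{The one-dimensional terms}

Consider one such potential with at least one pole. Up to a constant it is
\begin{equation}
V(y)=\tfrac12\sigma y^2+Fy+\sum_c\frac{\kappa_c}{(y-c)^2},\qquad c\notin\RR .
\end{equation}
If $\sigma>0$, it is a Hermite trap by (F1)--(F3). We exclude the other two
cases.

Let $\sigma<0$. After a shift and a rescaling, $\sigma=-1$ and $F=0$. In the
variable $x=e^{i\pi/4}y$ we have $\hH=i\hH'$, where $\hH'$ has a
potential~(\ref{trap}) by (F2), with $l\ge1$. Let $W_-$ be the Wronskian with
$H_{k_l}$ omitted, and let $\mu=\deg W-\deg W_-=k_l-l+1\ge1$. By Crum's
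construction~\cite{Crum}, $u=e^{x^2/2}W_-/W$ solves $\hH'u=(\mu-\frac12)u$. For
real $y$ the function $u$ is smooth, with $u=O(1/|y|)$ and $du/dy=O(1)$. So its
current tends to zero at both ends of the line. This is incompatible with
\begin{equation}
\frac{d}{dy}\,\mathrm{Im}\Big(\bar u\,\frac{du}{dy}\Big)=-(2\mu-1)|u|^2 .
\end{equation}

Let $\sigma=0$. The condition $V_1=0$ reads
$F=\sum_{c'\ne c}2\kappa_{c'}(c-c')^{-3}$. Multiplying by $\kappa_c$ and summing
over $c$ gives $F=0$. Thus $V$ is integrable and nonzero, and $\int V\,dy=0$.

Such a potential binds. Indeed, take a real $g\in C_c^\infty$ with $\int Vg<0$
and a cutoff $\chi$ equal to one near zero. As $s\to\infty$, the energy form of
$\chi(y/s)+\varepsilon g$ tends to $2\varepsilon\int Vg+O(\varepsilon^2)$, which
is negative for small $\varepsilon>0$. Since $V$ vanishes at infinity, there is
a bound state, with energy $-\gamma^2/2$ for some $\gamma>0$.

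On the other hand, the functions $e^{-\gamma y}p/w$ in $\cQ$, with polynomial
$p$, form a nonzero $\hH$-invariant space on which $\hH+\gamma^2/2$ lowers
$\deg p$. An element of least degree therefore solves the same equation as the
bound state. It decays at $+\infty$, so it is proportional to the bound state.
But it grows at $-\infty$, which is a contradiction. This completes the proof
of eq.~(\ref{list}).

\subsection{The number of channels}

For a Hermite trap put $S=K/K_{\rm h}=\sum_jA_jy^j/w(y)$. This function is
symmetric in $\xi$ and $y$, because $\hH$ is real. Hence
\begin{equation}
S=\sum_{a,b}S_{ab}(\tau)\,e_a(\xi)\,e_b(y),
\end{equation}
where $e_a(y)$ runs through the $N+1$ functions $1$ and $(y-c)^{-k}$ with
$1\le k\le m_c$. Let $k_a$ be the pole order of $e_a$.

By induction in eq.~(\ref{recy}), $u_k$ has a pole of order at most $k$ at
$y=c$. The same recursion shows that its coefficient of $(y-c)^{-k}$ is
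$C_{ck}(\xi-c)^{-k}$, where
\begin{equation}
C_{ck}=\frac{(-i)^k}{k!}\prod_{j=1}^k\Big(\kappa_c-\frac{j(j-1)}2\Big).
\end{equation}
This is nonzero for $k\le m_c$. Both statements also hold for the coefficient
of $\tau^k$ in $S$, since $K_{\rm f}/K_{\rm h}=1+O(\tau)$ has polynomial Taylor
coefficients.

Using the symmetry, we get $S_{ab}=O(\tau^{\max(k_a,k_b)})$. For $k_a=k_b=k$
the coefficient of $\tau^k$ is diagonal, with entries $C_{ck}$, or $1$ if
$k=0$. So $\tau^{-(k_a+k_b)/2}S_{ab}$ tends to an invertible diagonal matrix,
and $S$ has rank exactly $N+1$ for small $\tau>0$.

For a potential~(\ref{list}) and a fixed small $\tau$, the function $R$ is
therefore a real quadratic phase factor times a rational function of rank
$\prod_i(N_i+1)$. By analyticity this rank is unchanged when $\xi$ is
restricted to a ball. A map with $r$ masks gives a second expression~(\ref{R})
for $R$, with $r$ terms. Apply the lemma to the difference of the two
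expressions. The class containing the quadratic phase factor expresses the
rational function as a sum of at most $r$ products. Hence
$r\ge\prod_i(N_i+1)$, and the theorem is proved.

\subsection{Central forces and pair forces}

For $d\ge2$, no nonempty finite set of normals is invariant under all
rotations. So a smooth central potential admits a map only if it is quadratic.

Consider next three or more particles of equal mass, with arbitrary initial
states, in a common smooth external potential and with a smooth even pair
potential $U$. Suppose that a map exists. Then
$\nabla_1\nabla_2V=-(\mathrm{Hess}\,U)(y_1-y_2)$ is rational and bounded on real
space. If it is not constant it has a pole, so $V$ has a polar hyperplane with
normal along $(e,-e,0,\dots)$. By permutation symmetry there is another with
normal along $(e,0,-e,\dots)$. These normals are oblique, contrary to
Sec.~\ref{separate}. Hence $U$ is quadratic, whatever the external potential.

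\section{An Example}

All $N_i$ are even, so $r_{\min}$ is odd and two masks reach nothing that one
does not. Three masks allow one anharmonic axis, with $N=2$. It has two poles
$\pm c$ with $m=1$, and eq.~(\ref{locus}) gives $c=2/(2c)^3$, so $c^2=-\frac12$.
Up to shifts and scaling, the only anharmonic potential on the line reached by
three masks is thus
\begin{equation}
V=\frac{\xi^2}2+\frac{2\xi^2-1}{w^2},\qquad w=\xi^2+\tfrac12 .
\end{equation}
It is a harmonic trap with a dimple at its centre. Here
\begin{align}
\cL w&=-2\xi\partial_\xi+1-2/w,\nonumber\\
\cL^2w&=2\partial_\xi^2+2\xi^2-(4\xi/w)\,\partial_\xi+2/w,\nonumber\\
D(\tau)&=w-i\sin\tau\cos\tau\;\cL w-\tfrac12\sin^2\!\tau\;\cL^2w .
\end{align}
Equation~(\ref{A}) then gives
\begin{equation}
S=1-i\sin\tau\;\frac{2\xi y-e^{i\tau}}{w(\xi)\,w(y)} .
\end{equation}
After a change of length unit and energy origin, this agrees with the
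propagator found in~\cite{Pupasov}.

Let $\phi$, $\phi_0$ and $\phi_1$ evolve freely from $\psi_0$, $\psi_0/w$ and
$y\psi_0/w$. A particle captured in the state $\psi_0$ is described by
\begin{equation}
\psi=\frac{e^{-\frac i2\xi^2\tan\tau}}{\sqrt{\cos\tau}}
\Big[\phi-i\sin\tau\,\frac{2\xi\phi_1-e^{i\tau}\phi_0}{\xi^2+\frac12}\Big],
\end{equation}
with all three functions evaluated at $x=\xi/\cos\tau$ and $t=\tan\tau$. The
first term is the harmonic map~(\ref{lens}). The other two account exactly for
the dimple, and no choice of masks and coordinates in eq.~(\ref{map}) uses
fewer terms.

\section{Conclusion}

The dynamics in a smooth static potential reduces to finitely many free
flights, in the sense of eq.~(\ref{map}), exactly when the potential is an
orthogonal sum of quadratic terms and Hermite traps. The harmonic map is the
one-channel member of this family, and eq.~(\ref{rmin}) gives the least number
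of masks for every other member. Within the family, capture, release and
sudden changes of shape are described by finite formulas.

Singular potentials, time-dependent potentials and magnetic fields are not
covered. Smoothness is used in an essential way in Sec.~\ref{separate}, where it
keeps the lines $\ell_Z$ away from the origin. For singular potentials such as
Calogero's these lines pass through the origin, and oblique configurations do
occur.

\end{document}
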